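\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\title[The symmetric square in genus four]{A cohomological characterization of the symmetric square of a curve of genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendes Lopes, Pardini and Pirola conjectured that a minimal surface with $q>2$ and $\bigwedge^2H^0(\Omega^1)\cong H^0(\Omega^2)$ is the symmetric square of a curve or the Fano surface of a cubic threefold. We prove the conjecture in its first open case, $q=4$, when the fundamental group is abelian, and also when the Albanese variety has Picard number one. We also show that the symmetric squares of curves of genus $4$ are determined, among compact K\"ahler surfaces, by their rational cohomology algebra.
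\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the symmetric square of a curve of genus $4$ can be recognized from its cohomology, without knowing any curve on it or any principal polarization on its Albanese variety.
\medskip

The symmetric square $S=S^2(C)$ of a smooth curve has the following property (\cite{Mac}):
\begin{equation}\tag{$*$}
\text{the wedge product }\textstyle\bigwedge^2H^0(\Omega^1_S)\to H^0(K_S)\text{ is an isomorphism.}
\end{equation}
Mendes Lopes, Pardini and Pirola proved in \cite{MPP} that a surface of general type containing a $2$-connected curve $D$ with $p_a(D)=q$ and $D^2>0$ is birational to a symmetric square. In the same paper they proposed a characterization involving no curve.
\medskip

\noindent{\bf Conjecture} (\cite{MPP}). {\em A minimal surface with $q>2$ that satisfies $(*)$ is either a symmetric square or the Fano surface of lines of a smooth cubic threefold.}
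\medskip

For $q=3$ this follows from the classification of surfaces with $p_g=q=3$ (\cite{CCM}, \cite{HP}, \cite{Pirola}). We know of no earlier result on it for $q\ge4$. More is known about the related conjecture of Debarre on minimal classes (\cite{Debarre}). Ran settled it in dimension $4$ (\cite{Ran}), and its generic vanishing form is studied in \cite{CMPS} and \cite{Chen}. Those results start from a principal polarization for which the surface has minimal class. Condition $(*)$ provides nothing of the kind, since it says nothing about integral cohomology.

To state our result, let $k$ and $r$ be the dimensions of the kernel and of the cokernel of the cup product
$$\textstyle\bigwedge^2H^1(S,\Q)\longrightarrow H^2(S,\Q).$$
A symmetric square has $k=0$ and $r=1$.

\begin{thm}\label{main}
Let $S$ be a minimal surface with $q=4$ that satisfies $(*)$. Assume that one of the following holds:
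\begin{itemize}
\item[(a)] $r>2k$;
\item[(b)] $\pi_1(S)$ is abelian;
\item[(c)] $\Alb(S)$ has Picard number $1$.
\end{itemize}
Then $S\cong S^2(C)$, where $C$ is a smooth curve of genus $4$.
\end{thm}

Conditions (a) and (b) are also necessary. No assumption is made on the degree or the singularities of the Albanese map.

\begin{cor}\label{top}
For a compact K\"ahler surface $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is the symmetric square of a smooth curve of genus $4$;
\item the graded algebra $H^*(X,\Q)$ is isomorphic to that of such a symmetric square;
\item $\pi_1(X)$ is abelian of rank $8$ and $c_2(X)\le15$.
\end{enumerate}
\end{cor}

So in genus $4$ there is no analogue of the fake projective planes. Baldridge and Kirk (\cite{BK}) showed that $S^2(C)$ minimizes the Euler number among symplectic $4$-manifolds with fundamental group $\Z^8$. The corollary determines all the K\"ahler minimizers.

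Theorem \ref{main} does not settle the whole conjecture. It leaves open the range $q\ge5$. For $q=4$ it leaves open the surfaces that have at the same time nonabelian fundamental group, Albanese variety of Picard number $\ge2$, and $|K_S^2-22|\le k$.
\medskip

The proof has three steps. Let $M$ be the kernel of the evaluation map of $1$-forms. First, Hodge theory gives $\chi(M\otimes K_S)\ge r-2k-2$. Next, under (a), this forces $M\otimes K_S\otimes\eta$ to have sections for $\eta$ in a locus of dimension $\ge2$ in $\Pic^0(S)$. Finally, such a section is a relation between four $1$-forms with coefficients in a space of dimension $3$, so it involves only three of the forms. We deduce that the projectivized tangent planes of $S$ are the chords of a space curve, and that the Albanese image is a translation surface. Cases (b) and (c) are then reduced to (a).

Several ingredients have precedents. The local commutative algebra of Fourier--Mukai transforms was used for the canonical bundle in \cite{PP}, and Chern classes of derivative complexes in \cite{LP}. The link between translation surfaces and Jacobians goes back to Lie (see \cite{Little}).
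\bigskip

\noindent{\bf Notation:} Surfaces are smooth, complex and projective unless otherwise stated. The space of lines in a vector space $E$ is $\pp(E)$. Line bundles are often written additively. In \S\S\ref{aux}--\ref{picone}, $S$ is a minimal surface with $q=4$ satisfying $(*)$, and $a\colon S\to A$ is its Albanese map. We put
$$K=K_S,\qquad \Omega=\Omega^1_S,\qquad V=H^0(\Omega),\qquad U=H^1(\OO_S).$$
The fixed part of $|K|$ is $R$. The complement of the base locus of $|K|$ is $S^0$; by $(*)$ it is the open set where $V$ generates $\Omega$.

\section{Auxiliary facts}\label{aux}

By $(*)$ we have $p_g=6$ and $\chi(\OO_S)=3$, the map $a$ is generically finite, and $S$ has no dominant rational map to a curve of genus $\ge2$. An elliptic surface over a curve of genus $\le1$ has $q\le2$, so $S$ is of general type by the Enriques--Kodaira classification. Noether's formula gives $b_2=50-K^2$, hence
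\begin{equation}\label{noether}
K^2=22+k-r.
\end{equation}
The kernel and cokernel of the cup product are Hodge structures of type $(1,1)$. In particular $r$ is the codimension of the image of $V\otimes U\to H^1(\Omega)$.

We use two families of $3$-dimensional subspaces of $H^0(K)$. For $v\in\pp(V^*)$ and $u\in\pp(U)$ set
$$P_v=\textstyle\bigwedge^2v^\perp,\qquad N_u=\ker\big(\cup u\colon H^0(K)\to H^1(K)\big).$$
The space $P_v$ is the annihilator of $v\wedge V^*$ in $\bigwedge^2V$. Conjugating $(*)$ gives $H^0(K)^*=H^2(\OO_S)=\bigwedge^2U$, and $N_u$ is the annihilator of $u\wedge U$.

\begin{lem}\label{planes}
In each of the families $\{P_v\}$ and $\{N_u\}$:
\begin{enumerate}
\item distinct parameters give distinct subspaces, and any two subspaces have nonzero intersection;
\item any collection of subspaces that does not span $H^0(K)$ has a common nonzero element.
\end{enumerate}
\end{lem}

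\begin{proof}
It suffices to consider $\{N_u\}$. For a $2$-dimensional $U'\subset U$ the space $U'\wedge U$ has dimension $5$, which gives (1). In (2), some $\beta\ne0$ lies in $u\wedge U$ for every $u$ of the collection. Then $\beta$ is decomposable and all these $u$ lie in the corresponding $2$-dimensional space $U'$. The annihilator of $U'\wedge U$ is contained in every $N_u$ of the collection.
\end{proof}

We recall the first order obstruction to deforming a section:
\smallskip

$\bullet$ Let $\eta(t)=t^mu+O(t^{m+1})$ be an arc in $\Pic^0(S)$, with $0\neq u\in U$ and $m\ge 1$. If $s_t\in H^0(L+\eta(t))$ depends holomorphically on $t$, then $s_0\cup u=0$ in $H^1(L)$.

\begin{lem}\label{three}
One has $h^0(K+\eta)\le3$ for all $\eta$ in a punctured neighbourhood of $0\in\Pic^0(S)$.
\end{lem}

\begin{proof}
Otherwise $h^0(K+\eta(t))\ge4$ along an arc as above. The limits of these sections form a subspace of $N_u$ of dimension $\ge4$, which is impossible.
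\end{proof}

\begin{lem}\label{countable}
Only countably many irreducible curves of $S$ lie in the zero locus of a nonzero element of $V$.
\end{lem}

\begin{proof}
Let $\omega\ne0$ vanish along $\Gamma$, and let $B\subset A$ be the abelian subvariety generated by $a(\Gamma)-a(\Gamma)$. Then $\omega$ comes from $A/B$, and $S\to A/B$ contracts $\Gamma$. If this map is generically finite, it contracts finitely many curves. Otherwise its image is a curve of geometric genus $\le1$ generating $A/B$. Then $A/B$ is an elliptic curve and $B$ determines $\omega$ up to a scalar. So each of the countably many abelian subvarieties $B$ accounts for finitely many curves.
\end{proof}

\section{The congruence of tangent lines}

For $x\in S^0$ the tangent plane $T_xS\subset V^*$ defines a line $\ell_x\subset\pp(V^*)=\pp^3$. By $(*)$ the Gauss map $\gamma\colon x\mapsto\ell_x$ is the canonical map of $S$. Let $\Sigma$ be the closure of its image in the Grassmannian $\mathbb G\subset\pp^5$. A form $\omega\in V$ vanishes at $x$ if and only if it vanishes on $\ell_x$. All the forms of $P_v$ vanish at $x$ if and only if $v\in\ell_x$.

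\begin{lem}\label{class}
The variety $\Sigma$ is a surface. A general $\omega\in V$ has two zeros $x,y\in S^0$ with $\gamma(x)\ne\gamma(y)$.
\end{lem}

\begin{proof}
Along a curve contracted by $\gamma|_{S^0}$ some nonzero $1$-form vanishes. So $\gamma$ is generically finite by Lemma \ref{countable}.

Let $\Sigma'\to\Sigma$ be a resolution. Let $I\subset\Sigma'\times\pp(V)$ be the $\pp^1$-bundle of pairs $(\ell,\omega)$ with $\omega|_\ell=0$, and let $p\colon I\to\pp(V)$ be the projection. By Lemma \ref{countable}, the curves contracted by $p$ project into a countable union of curves of $\Sigma'$. In particular $p$ is generically finite. Its ramification divisor has degree $-2+4=2$ on the fibres of $I\to\Sigma'$, so it dominates $\Sigma'$. If $p$ were birational, each point of this divisor would lie on a contracted curve, by Zariski's main theorem. Hence $\deg p\ge2$.
\end{proof}

\begin{prop}\label{chords}
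Assume that there is an irreducible curve $\Phi\subset\pp(V^*)$ that meets the general line $\ell_x$ in at least two points. Then $S\cong S^2(C)$ with $g(C)=4$.
\end{prop}

\begin{proof}
The lines $\ell_x$ do not lie in a plane, so $\Phi$ is nondegenerate. Since $\Sigma$ is a surface, the general $\ell_x$ is a general chord of $\Phi$. It therefore meets $\Phi$ in exactly two points, and the tangent lines of $\Phi$ there are skew. Let $\varphi(s),\psi(t)\in V^*$ parametrize $\Phi$ near these points. Then $(s,t)$ are local coordinates on $S$, and
$$da=\alpha\,\varphi(s)+\beta\,\psi(t)$$
for local $1$-forms $\alpha,\beta$. The vectors $\varphi,\psi,\varphi',\psi'$ are a basis of $V^*$, so $d(da)=0$ gives
$$d\alpha=d\beta=\alpha\wedge ds=\beta\wedge dt=0.$$
Hence locally $a(s,t)=f(s)+g(t)$. The coordinate curves are algebraic, because each is defined by requiring that $\ell_x$ pass through a given point. It follows that $Y:=a(S)$ is a sum $C_1+C_2$ of irreducible curves. The tangent directions of each $C_i$ describe $\Phi$, so each $C_i$ generates $A$.

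We claim that the finite group $G$ of translations preserving $C_1$ is trivial. It acts freely on $Y$. Let $Y''$ be a resolution of $Y/G$, and let $Y'\to Y''$ be the induced \'etale $G$-cover, which resolves $Y$. Both surfaces are dominated by $S$ and carry all the forms of $V$. By $(*)$ both have $q=4$ and $p_g=6$. Thus $3=\chi(\OO_{Y'})=|G|\chi(\OO_{Y''})=3|G|$, and the claim follows.

The sum map $C_1\times C_2\to Y$ is not birational, since $S$ does not dominate $C_1$. Near a general $y\in Y$, the two points of $\pp(T_yY)\cap\Phi$ define two foliations. For each decomposition $y=p_1+p_2$ with $p_i\in C_i$, the curves $C_1+p_2$ and $p_1+C_2$ are the two leaves through $y$. Since $G$ is trivial, distinct decompositions give distinct curves $C_1+p_2$. So there are exactly two decompositions, and $C_2$ is a translate of $C_1$. Therefore $Y$ is birational to $S^2(C)$, where $C$ is the normalization of $C_1$, and $g(C)=q(Y')=4$.

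The surface $S^2(C)$ is minimal with canonical volume $21$. If $d$ is the degree of $S\dashrightarrow S^2(C)$, then $21d\le K^2\le 9\chi(\OO_S)=27$ by the Miyaoka--Yau inequality. Hence $d=1$.
\end{proof}

The next criterion accounts for the hyperelliptic curves.

\begin{lem}\label{veronese}
Let $L$ be a line bundle such that $W:=H^0(L)$ has dimension $3$. Assume that $P_{v_0}=z_0W$ for some $v_0\in\pp(V^*)$ and $z_0\in H^0(K-L)$. Assume also that infinitely many of the subspaces $zW$, for $z\in H^0(K-L)$, belong to one of the families $\{P_v\}$, $\{N_u\}$. Then $S\cong S^2(C)$ with $g(C)=4$.
\end{lem}

\begin{proof}
There is an irreducible curve $B\subset\pp(H^0(K-L))$ such that all the $zW$ with $z\in B$ belong to the same family. A nonzero canonical form is divisible by only finitely many $z\in B$. So these subspaces span $H^0(K)$, by Lemma \ref{planes}(2). By Lemma \ref{planes}(1), each ratio $z/z'$ with $z,z'\in B$ is a ratio of two elements of $W$. Hence $\gamma$ factors through the map $\phi\colon S\dashrightarrow\pp^2$ given by $W$, and $\phi$ is dominant by Lemma \ref{class}.

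The span of $B$ is therefore, up to a common rational factor, the pull-back of a space of forms of some degree $m\geq 1$ on $\pp^2$ with no common divisor. The forms corresponding to two general points of $B$ are coprime, and their ratio is a ratio of linear forms. Thus $m=1$. We get $H^0(K)\subseteq c\cdot\operatorname{Sym}^2W$ for a rational section $c$ of $K-2L$, and equality holds by dimension. So $\Sigma$ is a Veronese surface.

The inclusion $(z_0/c)W\subset\operatorname{Sym}^2W$ shows that $z_0/c$ is a linear form. The hyperplanes of $P_{v_0}$ thus contain a conic of $\Sigma$. In other words, infinitely many lines of $\Sigma$ pass through $v_0$.

Regard the Veronese surface as the locus of symmetric $3\times3$ matrices $X$ of rank one. The quadrics containing it are $\operatorname{tr}(T\operatorname{adj}X)=0$ with $T$ symmetric, and they are singular if $\det T=0$. So the pair formed by a Veronese surface and a smooth quadric containing it is unique up to projective equivalence. The chords of a twisted cubic give such a pair. Hence $\Sigma$ is obtained from these chords by a projectivity or by a correlation of $\pp^3$. A correlation is excluded, because a plane contains only finitely many chords and tangents of a twisted cubic. Now Proposition \ref{chords} applies.
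\end{proof}

\section{The conormal bundle}

Define $M$ and $\cQ$ by the exact sequence
\begin{equation}\label{eval}
0\to M\to V\otimes\OO_S\to\Omega\to\cQ\to0,
\end{equation}
and put $F=M\otimes K$. The sheaf $M$ is reflexive, hence locally free of rank $2$. By $(*)$ the Fitting ideal of $\cQ$ is the base ideal of $|K|$. So $c_1(\cQ)=R$, $\det M=R-K$, and
\begin{equation}\label{dual}
M^*\cong M\otimes\OO_S(K-R)\subseteq F.
\end{equation}

\begin{prop}\label{euler}
One has $\chi(F)\ge r-2k-2$.
\end{prop}

\begin{proof}
Riemann--Roch gives $\chi(\Omega\otimes K)=2K^2-30$. By \eqref{eval},
\begin{equation}\label{chiF}
\chi(F)=42-2K^2+\chi(\cQ\otimes K)\ge42-2K^2+KR-h^1(\cQ).
\end{equation}
Let $\Omega_0\subset\Omega$ be the subsheaf generated by $V$. In the exact sequence
$$H^1(\Omega_0)\to H^1(\Omega)\to H^1(\cQ)\to H^2(\Omega_0)\to H^2(\Omega)\to0$$
the image of the first map contains that of $V\otimes U$, so it has codimension $\le r$. By Serre duality $H^2(\Omega_0)$ is dual to
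$$V':=\operatorname{Hom}(\Omega_0,K)=\{\text{rational $1$-forms }\tau\ \mid\ \tau\wedge V\subseteq H^0(K)\}.$$
Hence $h^1(\cQ)\le r+\varepsilon$, where $\varepsilon=\dim V'-4$. By \eqref{noether} and \eqref{chiF} it is enough to prove that $\varepsilon\le KR$.

The forms of $V'$ are regular on $S^0$, hence on the complement of $R$. If $KR=0$, all the components of $R$ are $(-2)$-curves. Holomorphic forms extend across the resolution of a quotient singularity (\cite[\S1]{Steenbrink}), so $\varepsilon=0$ in this case.

It remains to show that always $\varepsilon\le1$. Take $\omega\in V$ very general and consider $\omega\wedge\colon V'\to H^0(K)$. Its image vanishes at the two points of Lemma \ref{class}, so it has dimension $\le4$.

To find the kernel, note that the fixed part of the net $\omega\wedge V$ is $R$. Indeed, decomposable forms span $H^0(K)$, so the net has the same multiplicity as $|K|$ along each component of $R$. Any other fixed component would lie in the zero locus of $\omega$, and Lemma \ref{countable} excludes this for very general $\omega$. Now an element of the kernel is $f\omega$, where $f$ is a rational function with $f\cdot(\omega\wedge V)\subseteq H^0(K)$. So $f\in H^0(\OO_S(R))$, and $f$ is constant. Thus $\dim V'\le5$.
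\end{proof}

Consider the closed set
$$J=\{\eta\in\Pic^0(S)\mid h^0(F\otimes\eta)>0\}.$$
It contains $0$ by \eqref{dual}, since $V^*$ generically generates $M^*$.

\begin{prop}\label{jump}
If $\chi(F)\ge-1$, then $J$ has dimension $\ge2$ at $0$.
\end{prop}

\begin{proof}
Over the local ring $\OO$ of $\Pic^0(S)$ at $0$, the cohomology of the bundles $F\otimes\eta$ is computed by a minimal complex of free modules
$$E^0\xrightarrow{d^0}E^1\xrightarrow{d^1}E^2,\qquad \operatorname{rank}E^i=h^i(F).$$
Serre duality gives $h^2(F\otimes\eta)=h^0(M^*\otimes\eta^{-1})$. So $E^2\ne0$, and by \eqref{dual} both $H^0(F\otimes\eta)$ and $H^2(F\otimes\eta)$ vanish for $\eta\notin J\cup(-J)$.

Suppose that $\dim_0J\le1$, and let $T\subset\operatorname{Spec}\OO$ be the complement of $J\cup(-J)$. We have removed a set of codimension $\ge3$ from a regular local scheme. Hence $H^0(\OO_T)=\OO$, $H^1(\OO_T)=0$ and $\Pic(T)=0$.

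On $T$ the map $d^1$ is surjective, $d^0$ is injective, and $\ker d^1/\operatorname{im}d^0$ is locally free of rank $-\chi(F)\le1$, hence free. So $H^1(T,\ker d^1)=0$. It follows that $d^1\colon E^1\to E^2$ is surjective as a map of $\OO$-modules. This contradicts minimality, since $E^2\neq0$.
\end{proof}

Let $D_v$ be the fixed part of the net $P_v$, and let
$$\Phi_0=\{v\in\pp(V^*)\mid h^0(K-D_v)=3\}.$$
The space $\pp(V^*)$ has a finite stratification such that the $D_v$ form a flat family over each stratum. In particular $\Phi_0$ is constructible. If $v\in\Phi_0$ and $d_v$ is an equation of $D_v$, then
\begin{equation}\label{net}
P_v=d_v\cdot H^0(K-D_v).
\end{equation}

\begin{lem}\label{syzygy}
If $\eta\in J$ and $h^0(K+\eta)\le3$, then $h^0(D_v+\eta)>0$ for some $v\in\Phi_0$.
\end{lem}

\begin{proof}
A nonzero section of $F\otimes\eta$ is a tensor in the kernel of
$$V\otimes H^0(K+\eta)\to H^0(\Omega\otimes K\otimes\eta).$$
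This tensor has rank $\le3$, so it lies in $v^\perp\otimes H^0(K+\eta)$ for some $v$. Let $\omega_1,\omega_2,\omega_3$ be a basis of $v^\perp$. The kernel of $v^\perp\otimes\OO_S\to\Omega$ is $\OO_S(D_v-K)$, embedded by
$$d_v^{-1}(\omega_2\wedge\omega_3,\ \omega_3\wedge\omega_1,\ \omega_1\wedge\omega_2).$$
So the tensor is a nonzero section of $D_v+\eta$. Multiplication by it gives $3\le h^0(K-D_v)\le h^0(K+\eta)\le3$.
\end{proof}

\begin{prop}\label{key}
If $\chi(F)\ge-1$, then $S\cong S^2(C)$ with $g(C)=4$.
\end{prop}

\begin{proof}
Assume first that $\Phi_0$ is finite. By Lemma \ref{three}, Proposition \ref{jump} and Lemma \ref{syzygy}, there is $v_0\in\Phi_0$ such that
$$J'=\{\eta\mid h^0(D_{v_0}+\eta)>0\}$$
has dimension $\ge2$ at $0$. Put $L=K-D_{v_0}$ and $W=H^0(L)$. Infinitely many directions $u\in\pp(U)$ are tangent at $0$ to arcs in $J'$. A limit of sections along such an arc is a nonzero $z\in H^0(D_{v_0})$ with $z\cup u=0$. Then $zW\subseteq N_u$, and equality holds by dimension. We conclude by \eqref{net} and Lemma \ref{veronese}.

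Assume now that $\Phi_0$ is infinite. Then it contains a dense smooth open subset of an irreducible curve $\Phi$, over which the $D_v$ form a flat family. If the line bundle $L=K-D_v$ is independent of $v$, we conclude again by \eqref{net} and Lemma \ref{veronese}.

Otherwise $v\mapsto\OO_S(D_v)$ extends to a nonconstant morphism $\widetilde\Phi\to\Pic(S)$ from the normalization of $\Phi$. Let $u(v)\in\pp(U)$ be its tangent direction at a general $v$. Then $d_v\cup u(v)=0$, so $N_{u(v)}=P_v$ by \eqref{net}. Hence $u(v)$ is not constant, and therefore $g(\widetilde\Phi)\ge2$.

The curves $D_v$ sweep out $S$, so the general line $\ell_x$ meets $\Phi$. Suppose that it meets $\Phi$ in a single point. This point cannot be a fixed $v$, because the forms of $P_v$ are not identically zero. We would thus get a dominant rational map $S\dashrightarrow\widetilde\Phi$, which is impossible. So Proposition \ref{chords} applies.
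\end{proof}

\section{Albanese varieties of Picard number one}\label{picone}

Write $\widehat A=\Pic^0(S)$. Let $\mathcal E$ be the Fourier--Mukai transform of $Ra_*\OO_S$. It is a perfect complex on $\widehat A$ that computes the groups $H^i(S,\eta)$.

\begin{lem}\label{c4}
If $A$ is simple, then $c_4(\mathcal E)\ge-5$.
\end{lem}

\begin{proof}
We use the following results of Green and Lazarsfeld (\cite{GL1}, \cite{GL2}; see also \cite[Theorem 1.2]{EL}). Since $a$ is generically finite, the set $Z=\{\eta\mid h^1(\eta)>0\}$ is a finite union of translates of proper abelian subvarieties. So here it is finite. At an isolated point $\eta$ of $Z$, the sequence
\begin{equation}\label{derivative}
0\to H^0(\eta)\xrightarrow{\cup u}H^1(\eta)\xrightarrow{\cup u}H^2(\eta)
\end{equation}
is exact for every $u\ne0$. Its maps are the linear parts of the differentials of the minimal complex $L^0\to L^1\to L^2$ that represents $\mathcal E$ near $\eta$.

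Let $\pi$ be the blow-up of $\widehat A$ along $Z$, with exceptional divisors $e_\eta$. By \eqref{derivative}, near $e_\eta$ the sequence
$$0\to\pi^*L^0(2e_\eta)\to\pi^*L^1(e_\eta)\to\pi^*L^2$$
is exact on every fibre. So $\mathcal G:=\mathcal H^2(L\pi^*\mathcal E)/\text{torsion}$ is a vector bundle of rank $3$, resolved near $e_\eta$ by this sequence. Comparing it with the untwisted complex, we get
$$c(\mathcal G)=\pi^*c(\mathcal E)\cdot\frac{1+2e_0}{(1+e_0)^4}\cdot\prod_{\eta\in Z\setminus\{0\}}(1+e_\eta)^{-h^1(\eta)}.$$
The coefficient of $t^4$ in $(1+2t)(1+t)^{-4}$ is $-5$, and $e_\eta^4=-1$. Since $c_4(\mathcal G)=0$,
$$c_4(\mathcal E)=-5+\sum_{\eta\in Z\setminus\{0\}}\binom{h^1(\eta)+3}{4}.\qedhere$$
\end{proof}

\begin{prop}\label{rho}
If $A$ has Picard number $1$, then $k=0$ and $r>0$.
\end{prop}

\begin{proof}
The variety $A$ is simple. The kernel of $a^*$ on $H^2(A,\Q)$ consists of divisor classes and contains no ample class, so $k=0$. Suppose that $r=0$. Then $K^2=22$, and $a^*$ is an isomorphism of Hodge structures in degree $2$. So $K=a^*\theta$ in cohomology, for an ample class $\theta\in H^2(A,\Q)$. We will contradict Lemma \ref{c4}.
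\smallskip

\noindent{\em Step 1: the class $c_4(\mathcal E)$.} Put $p=\theta^4/24$ and $s=a_*[S]\in H^4(A,\Z)$. By hard Lefschetz the Hodge class $s\theta$ is a multiple of $\theta^3$. Since $s\theta^2=22$,
$$s=\frac{11}{6p}\cdot\frac{\theta^2}{2}+w,\qquad w\theta=0.$$
The cohomological Fourier transform $\mathcal F\colon H^*(A,\Z)\to H^*(\widehat A,\Z)$ is Poincar\'e duality up to signs (see \cite{Beauville}, \cite{Mukai}). It satisfies $\mathcal F(e^\theta)=p\,e^{-\hat\theta}$, where the dual class $\hat\theta$ has $\hat\theta^4/24=1/p$. In degree $4$ it preserves the intersection form and the primitive classes. We have $\ch(Ra_*\OO_S)=s-s\theta/2+3[\mathrm{pt}]$, and therefore
$$\ch(\mathcal E)=3+h+\hat s,\qquad h=\frac{11}{4}\hat\theta,\qquad\hat s=\frac{11}{6}\cdot\frac{\hat\theta^2}{2}+\mathcal F(w).$$
Set $j=121/(256p)$. Then $h^4/24=121j$ and $h^2\hat s/2=176j$. Since $c(\mathcal E)=\exp(h-\hat s)$,
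\begin{equation}\label{c4formula}
c_4(\mathcal E)=\frac{h^4}{24}-\frac{h^2\hat s}{2}+\frac{\hat s^2}{2}=-55j+\frac{s^2}{2}.
\end{equation}

\noindent{\em Step 2: $j$ is a positive integer.} The class $h$ is integral, so $121j=h^4/24\in\Z$. The endomorphism $\alpha\mapsto\mathcal F^{-1}(\hat s\cdot\mathcal F(s\alpha))$ of $H^2(A,\Z)$ multiplies $\theta$ by $121/(4p)=64j$. A rational eigenvalue of an integer matrix is an integer, so $64j\in\Z$. Hence $j\in\Z$.
\smallskip

\noindent{\em Step 3: $s^2\le96j$.} Give $V$ the Hermitian metric defined by $\theta$. On $\bigwedge^2V$ compare the Hermitian forms $\int\alpha\bar\alpha\,s$ and $\int\alpha\bar\alpha\,\theta^2/2$. Let $\lambda_1\ge\dots\ge\lambda_6>0$ be the eigenvalues of the first with respect to the second. Their sum is $\lambda=11/p$.

The space $\bigwedge^2V$ is the complexified standard representation of $SO(6)=SU(4)/\pm1$. Its isotropic vectors are the decomposable ones, and conjugation sends a $2$-plane of $V$ to its orthogonal complement. The Lefschetz decomposition of $H^{2,2}(A)\cong\operatorname{End}(\bigwedge^2V)$ has summands of dimensions $1$, $15$, $20$. They are the scalar, the skew and the traceless symmetric matrices. The class $s$ has no component in the second summand, so it is a real symmetric matrix. The Hodge star is the identity on the other two summands, so $s^2=p\sum\lambda_i^2$.

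Let $f_1,f_2$ be real orthonormal eigenvectors for $\lambda_1,\lambda_2$. For a suitable unitary basis $\omega_1,\dots,\omega_4$ of $V$, the vectors $f_1+if_2$ and $f_1-if_2$ are multiples of $\omega_1\wedge\omega_2$ and $\omega_3\wedge\omega_4$. Write $\theta=\sum x_m$ with $x_m=\frac i2\omega_m\wedge\bar\omega_m$. Then
$$p(\lambda_1+\lambda_2)=s(x_1x_2+x_3x_4).$$
The class $\delta=x_1+x_2-x_3-x_4$ satisfies $\delta\theta^3=0$, hence $s\delta\theta=0$. The index theorem on $S$ gives
$$0\ge s\delta^2=4p(\lambda_1+\lambda_2)-22,$$
that is, $\lambda_1+\lambda_2\le\lambda/2$. Together with $\lambda\le\lambda_1+5\lambda_2$ this yields $\lambda_1\le3\lambda/8$. Therefore
$$s^2\le p\lambda_1\lambda\le\frac38\cdot\frac{121}{p}=96j.$$

By \eqref{c4formula} and Step 2 we get $c_4(\mathcal E)\le-7j\le-7$, against Lemma \ref{c4}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
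In case (a), Proposition \ref{euler} gives $\chi(F)\ge-1$, and we apply Proposition \ref{key}. Case (c) implies (a) by Proposition \ref{rho}.

In case (b), Hopf's theorem says that $H_2(S,\Z)$ surjects onto $H_2(\pi_1(S),\Z)=\bigwedge^2\pi_1(S)$, hence onto $H_2(A,\Z)$. So
$$a^*\colon H^2(A,\Z)\to H^2(S,\Z)/\text{torsion}$$
is split injective, and $k=0$. If $r=0$, it is an isomorphism. The square of any element of $H^2(A,\Z)$ is divisible by $2$ in $H^4(A,\Z)$, so the intersection form of $S$ is then even and unimodular. By \eqref{noether} its signature is $K^2-8\chi(\OO_S)=-2$, which is not divisible by $8$. Hence $r>0$ and (a) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{top}]
Statement (1) implies (2) and (3), since $S^2(C)$ has $\pi_1=\Z^8$ and $c_2=15$.

Assume (2) or (3). Then $b_1(X)=8$, $b_2(X)\le29$, and the cup product $\bigwedge^2H^1(X,\Q)\to H^2(X,\Q)$ is injective. Its cokernel has dimension $\le1$, so it is of type $(1,1)$, and $X$ satisfies $(*)$. As in \S\ref{aux}, $X$ is of general type, hence projective.

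Under (3), the minimal model of $X$ is a symmetric square by Theorem \ref{main}(b). Since $c_2(X)\le15$, the surface $X$ is minimal.

Under (2), by Theorem \ref{main}(a) we only need to show that $X$ is minimal. On $S^2(C)$ let $x$ be the class of a coordinate curve and let $\vartheta$ be the pull-back of the theta divisor. Then $x^2=1$, $x\vartheta=4$ and $\vartheta^2=12$. The orthogonal complement of $\bigwedge^2H^1$ is spanned by $\vartheta-3x$, whose square is $-3$. So the intersection form on $\bigwedge^2H^1$ has discriminant $\pm3$ modulo rational squares. This space has even dimension, so rescaling the fundamental class does not change the discriminant, and the same holds for $X$. If $X$ were not minimal, its minimal model would have $H^2=\bigwedge^2H^1$ over $\Q$, and the discriminant would be $\pm1$. So $X$ is minimal.
\end{proof}

\begin{thebibliography}{CMPS}

\bibitem[BK]{BK} S. Baldridge, P. Kirk, {\em On symplectic $4$-manifolds with prescribed fundamental group}, Comment. Math. Helv. {\bf 82} (2007), 845--875.

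\bibitem[Be]{Beauville} A. Beauville, {\em Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Lecture Notes in Math. {\bf 1016}, Springer (1983), 238--260.

\bibitem[CMPS]{CMPS} S. Casalaina-Martin, M. Popa, S. Schreieder, {\em Generic vanishing and minimal cohomology classes on abelian fivefolds}, J. Algebraic Geom. {\bf 27} (2018), 553--581.

\bibitem[CCM]{CCM} F. Catanese, C. Ciliberto, M. Mendes Lopes, {\em On the classification of irregular surfaces of general type with nonbirational bicanonical map}, Trans. Amer. Math. Soc. {\bf 350} (1998), 275--308.

\bibitem[Ch]{Chen} Y. Chen, {\em Generic vanishing subschemes of codimension three}, arXiv:2609.15391.

\bibitem[De]{Debarre} O. Debarre, {\em Minimal cohomology classes and Jacobians}, J. Algebraic Geom. {\bf 4} (1995), 321--335.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, {\em Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. {\bf 10} (1997), 243--258.

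\bibitem[GL1]{GL1} M. Green, R. Lazarsfeld, {\em Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf 90} (1987), 389--407.

\bibitem[GL2]{GL2} M. Green, R. Lazarsfeld, {\em Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. {\bf 4} (1991), 87--103.

\bibitem[HP]{HP} C. Hacon, R. Pardini, {\em Surfaces with $p_g=q=3$}, Trans. Amer. Math. Soc. {\bf 354} (2002), 2631--2638.

\bibitem[LP]{LP} R. Lazarsfeld, M. Popa, {\em Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. {\bf 182} (2010), 605--633.

\bibitem[Li]{Little} J. Little, {\em Translation manifolds and the converse of Abel's theorem}, Compositio Math. {\bf 49} (1983), 147--171.

\bibitem[Ma]{Mac} I. G. Macdonald, {\em Symmetric products of an algebraic curve}, Topology {\bf 1} (1962), 319--343.

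\bibitem[MPP]{MPP} M. Mendes Lopes, R. Pardini, G. P. Pirola, {\em A characterization of the symmetric square of a curve}, Int. Math. Res. Not. (2012); arXiv:1008.1790.

\bibitem[Mu]{Mukai} S. Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. {\bf 81} (1981), 153--175.

\bibitem[PP]{PP} G. Pareschi, M. Popa, {\em Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality}, Duke Math. J. {\bf 150} (2009), 269--285.

\bibitem[Pi]{Pirola} G. P. Pirola, {\em Surfaces with $p_g=q=3$}, Manuscripta Math. {\bf 108} (2002), 163--170.

\bibitem[Ra]{Ran} Z. Ran, {\em On subvarieties of abelian varieties}, Invent. Math. {\bf 62} (1981), 459--479.

\bibitem[St]{Steenbrink} J. H. M. Steenbrink, {\em Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff (1977), 525--563.

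\end{thebibliography}

\end{document}
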